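\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\Jm}{J_{0}(N)_{\mathbf{m}}}
\newcommand{\GM}{\mathcal{G}_{\mathcal{M}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
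\newtheorem{corollary}[definition]{Corollary}

\title[Rational torsion of generalised modular Jacobians]{Rational torsion of generalised modular Jacobians:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Jm$ be the generalised Jacobian of $X_{0}(N)$ whose modulus is the sum of the cusps. For odd $N$, Curc\'o-Iranzo described the $l$-primary part of $\Jm(\Q)_{\tor}$ for every odd prime $l$ with $l^{2}\nmid 3N$. We give a short proof of this theorem, which applies to even $N$ as well. It rests on one basis of eta quotients that diagonalises the divisor map and makes the leading coefficients at the cusps triangular.
\end{abstract}

\maketitle

\section{Introduction}

Let $N>1$ be an integer, let $X_{0}(N)$ be the modular curve over $\Q$ attached to $\Gamma_{0}(N)$, and let $J_{0}(N)$ be its Jacobian. The classes of the Galois-stable divisors of degree zero supported on the cusps form a finite subgroup $C(N)$ of $J_{0}(N)(\Q)$. For prime $N$, Mazur \cite{Mazur} proved Ogg's Conjecture that $C(N)=J_{0}(N)(\Q)_{\tor}$. Extending work of Ohta \cite{Ohta} on squarefree levels, Yoo \cite{YooTors} showed for every $N$ that the two groups have the same $l$-primary part when $l$ is an odd prime with $l^{2}\nmid 3N$. A proof of the full equality is given in the recent preprint \cite{NNWZZ}, on which we do not rely.

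Let $\mathbf{m}$ be the reduced divisor supported on all the cusps. The generalised Jacobian $\Jm$ of Rosenlicht and Serre \cite{Serre} is an extension of $J_{0}(N)$ by a torus, and one may ask which rational torsion points of $J_{0}(N)$ lift to rational torsion points of $\Jm$. Yamazaki--Yang \cite{YY} studied this question for prime-power levels, and Wei--Yamazaki \cite{WY} for squarefree levels. Curc\'o-Iranzo \cite[Theorem~A]{CI} then obtained the following result for all odd $N$. We write $D_{N}^{F}$ for the set of divisors of $N$ with at least two distinct prime factors.

\begin{thmx}\label{thm:A}
Let $l$ be an odd prime with $l^{2}\nmid 3N$. There are rational cuspidal divisors $E(d)$ of degree zero, indexed by $d\in D_{N}^{F}$, such that $[E(d)]$ has order $\varepsilon(N,d)\coloneqq\num(\GM(N,d)/24)$ and
\[
\Jm(\Q)_{\tor}[l^{\infty}]=\bigoplus_{d\in D_{N}^{F}}\langle[E(d)]\rangle[l^{\infty}]\simeq\bigoplus_{d\in D_{N}^{F}}\Z/l^{\val_{l}(\varepsilon(N,d))}\Z .
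\]
\end{thmx}

Here the left-hand side is identified with its isomorphic image in $J_{0}(N)$, and the integers $\GM(N,d)$ are recalled in Definition~\ref{def:GM}. Our aim is a short proof of Theorem~\ref{thm:A}, in which the parity of $N$ plays no role. We first prove a version with uniform generators and orders. For $d\mid N$ put
\begin{equation}\label{eq:g}
g(d)\coloneqq\prod_{p\mid N}g_{p}(\val_{p}(d)),\qquad
g_{p}(f)\coloneqq\begin{cases}p+1&\text{if }f=0,\\ p-1&\text{if }f=1,\\ p^{2}-1&\text{if }f\geq2.\end{cases}
\end{equation}

\begin{thmx}\label{thm:B}
Let $l$ be an odd prime with $l^{2}\nmid 3N$. The divisors $B(d)$ of Definition~\ref{def:B} satisfy
\[
\Jm(\Q)_{\tor}[l^{\infty}]=\bigoplus_{d\in D_{N}^{F}}\langle[B(d)]\rangle[l^{\infty}],
\]
and the order of the summand indexed by $d$ is the $l$-part of $\num(g(d)/24)$.
\end{thmx}

The proof in \cite{CI} starts from the generators of $C(N)$ constructed by Yoo in \cite{YooCusp}. It evaluates a connecting map $\bs\delta$ on them, finds the relations among the values, and then modifies the resulting generators of $\ker(\bs\delta)$ case by case until an independence criterion applies. We choose instead a cyclic decomposition of $C(N)[l^{\infty}]$ in which $\ker(\bs\delta)$ is already a partial sum. The decomposition comes from one determinant and the kernel from one triangular matrix. Nothing proved in \cite{CI} is used, nor is the structure theorem of \cite{YooCusp}. Apart from classical facts on modular curves, modular forms and generalised Jacobians, our only input is the theorem of \cite{YooTors} on the ordinary Jacobian, which \cite{CI} uses in the same way.

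The closest earlier argument is that of Wei--Yamazaki. For squarefree $N$ our $B(d)$ are, up to sign, their Atkin--Lehner eigendivisors, and the kernel of $\bs\delta$ is determined in \cite[Sections~3--4]{WY}. For $N=p^{r}$ our eta quotients are essentially the modular units of \cite[Section~4]{YY}, and the reduction to $\ker(\bs\delta)$ is also taken from \cite{YY}. The use of tensor products follows \cite{YooCusp}. What we add is that the units of \cite{YY}, completed by $\eta(z)\eta(pz)$, can replace the eigenvectors of \cite{WY} at any level.

The article is organised as follows. Section~\ref{sec:notation} contains the notation, and Section~\ref{sec:cusp} decomposes $C(N)[l^{\infty}]$. Section~\ref{sec:gen} reduces Theorem~\ref{thm:B} to a statement about $\bs\delta$, whose values and kernel are computed in Sections~\ref{sec:image} and~\ref{sec:kernel}. In Section~\ref{sec:orders} we reindex the summands to obtain Theorem~\ref{thm:A}.

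\section{Notation}\label{sec:notation}

The conventions below are in force for the rest of the article.

\begin{notation}
We fix $N=\prod_{i=1}^{s}p_{i}^{r_{i}}$ and an odd prime $l$ with $l^{2}\nmid N$. The stronger condition $l^{2}\nmid 3N$ enters only through Theorem~\ref{thm:yoo}. We put $R\coloneqq\Z_{(l)}$ and identify the $l$-primary part of a finite abelian group $G$ with $G\otimes R$. We write $(a,b)$ for the greatest common divisor, $\val_{p}$ for the $p$-adic valuation, $\num$ for the numerator of a reduced fraction, and $\mu(K)$ for the roots of unity in a field $K$.
\end{notation}

\begin{notation}\label{not:order}
The primes are labelled so that $\val_{l}(p_{i}-1)$ is non-decreasing in $i$. This is one of the two conditions imposed in \cite[Definition~2.6(a)]{CI}; we do not need the other. A divisor $d=\prod p_{i}^{f_{i}}$ of $N$ is identified with the tuple $\bs f=(f_{1},\dots,f_{s})$. Thus $D_{N}^{F}$ becomes the set $F$ of tuples with at least two non-zero entries.
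\end{notation}

The labelling and the next definition are needed only in Section~\ref{sec:orders}.

\begin{definition}\label{def:GM}
For $d\in D_{N}^{F}$ with tuple $\bs f$, put $\GM(N,d)\coloneqq\mathcal{M}(\bs f)\prod_{i=1}^{s}\mathcal{G}_{p_{i}}(r_{i},f_{i})$, where
\[
\mathcal{G}_{p}(r,f)\coloneqq\begin{cases}
p^{r-1}(p^{2}-1)&\text{if }f=0,\\
1&\text{if }f=1,\\
p^{2}-1&\text{if }f=2,\\
p^{r-1-\lfloor(r+1-f)/2\rfloor}(p^{2}-1)&\text{if }3\leq f\leq r.
\end{cases}
\]
The factor $\mathcal{M}(\bs f)$ equals $1$ outside the following four disjoint cases. Here $0^{*}$ and $1^{*}$ are possibly empty strings of zeros and ones, and $1_{i}$ marks the entry $f_{i}$.
\begin{enumerate}
\item[(a)] If deleting one entry $\geq2$ from $\bs f$ leaves $(0^{*},1_{i},1^{*})$, then $\mathcal{M}(\bs f)=p_{i}-1$.
\item[(b)] If $\bs f=(0^{*},1_{i},1,1^{*},0,1^{*})$, then $\mathcal{M}(\bs f)=p_{i}-1$.
\item[(c)] If $\bs f=(0^{*},1,0,0^{*},1_{i},1^{*})$, then $\mathcal{M}(\bs f)=p_{i}-1$.
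\item[(d)] If $\bs f=(0^{*},1,1_{i},1^{*})$, then $\mathcal{M}(\bs f)=(p_{i-1}-1)(p_{i}-1)$.
\end{enumerate}
\end{definition}

\begin{remark}
The table for $\mathcal{M}$ in \cite[Definition~2.6(c)]{CI} displays only strings of zeros and ones. We follow the complete version in \cite[Proposition~7.17]{CI}, which includes case (a). This case cannot be dropped: for $N=3^{2}\cdot11$ and $l=5$, Theorem~\ref{thm:B} gives $(\Z/5\Z)^{2}$, whereas $\mathcal{M}(2,1)=1$ would give $\Z/5\Z$.
\end{remark}

\section{\texorpdfstring{$J_{0}(N)(\Q)_{\tor}$}{J0(N)(Q)tor} and cuspidal divisors}\label{sec:cusp}

This section has three parts. We recall the facts we need about cusps, expand products of the discriminant $\Delta=\eta^{24}$ at the cusps, and then decompose $C(N)[l^{\infty}]$.

\subsection{Cusps}
The function field $\Q(X_{0}(N))=\Q(j(z),j(Nz))$ consists of the modular functions for $\Gamma_{0}(N)$ with rational $q$-expansion. For each $c\mid N$, the cusps $a/c$ with $(a,c)=1$ form one closed point $P_{c}$, with residue field $K_{c}\simeq\Q(\zeta_{(c,N/c)})$, and $\mathbf{m}=\sum_{c\mid N}P_{c}$; see \cite[Section~3.1]{YY}. The rational cuspidal divisors are thus the elements of $\bigoplus_{c\mid N}\Z P_{c}$, and $C(N)$ consists of the classes of those of degree zero.

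\begin{theorem}[{Yoo \cite[Theorem~1.4]{YooTors}}]\label{thm:yoo}
If $l$ is an odd prime and $l^{2}\nmid3N$, then $J_{0}(N)(\Q)_{\tor}[l^{\infty}]=C(N)[l^{\infty}]$.
\end{theorem}

\subsection{Expansions at the cusps}
Let $S(N)$ be the free abelian group with basis $(e_{k})_{k\mid N}$. The \emph{weight} of $x=\sum x_{k}e_{k}$ is $\wt(x)\coloneqq\sum x_{k}$. Define a linear map $A\colon S(N)\to\bigoplus_{c}\Z P_{c}$ by
\[
Ae_{k}\coloneqq\sum_{c\mid N}a(c,k)P_{c},\qquad a(c,k)\coloneqq\frac{N}{(c,N/c)}\cdot\frac{(c,k)^{2}}{ck}.
\]
Given a uniformiser $t_{c}\in\Q(X_{0}(N))$ at $P_{c}$, the \emph{leading coefficient} of a function $h\in\Q(X_{0}(N))$ of order $n$ at $P_{c}$ is $(h/t_{c}^{n})(P_{c})\in K_{c}^{\times}$. The divisor formula in the next lemma is due to Ligozat \cite[Proposition~3.2.8]{Ligozat}.

\begin{lemma}\label{lem:expand}
Let $x\in S(N)$ have weight zero. Then $\Delta_{x}\coloneqq\prod_{k}\Delta(kz)^{x_{k}}$ lies in $\Q(X_{0}(N))$ and has divisor $Ax$. For a suitable $t_{c}$, its leading coefficient at $P_{c}$ is $\prod_{k}((c,k)/k)^{12x_{k}}$ times an element of $\mu(K_{c})$.
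\end{lemma}

\begin{proof}
The function $\Delta_{x}$ is $\Gamma_{0}(N)$-invariant with rational $q$-expansion, so it is defined over $\Q$. We may therefore compute at the single cusp $1/c=\gamma\infty$, where $\gamma=\begin{psmallmatrix}1&0\\c&1\end{psmallmatrix}$. Its width is $a(c,1)$, so after substituting $\gamma z$ for $z$ a local parameter is $q_{c}=e^{2\pi iz/a(c,1)}$. For $k\mid N$ write
\[
\begin{pmatrix}k&0\\c&1\end{pmatrix}=\gamma'\begin{pmatrix}(c,k)&b\\0&k/(c,k)\end{pmatrix}\qquad\text{with }\gamma'\in\mathrm{SL}_{2}(\Z),\ b\in\Z,
\]
and put $z_{k}=((c,k)^{2}z+b(c,k))/k$. Then $e^{2\pi iz_{k}}$ is a root of unity times $q_{c}^{a(c,k)}$, and
\[
\Delta(k\gamma z)=\Big(\frac{(c,k)}{k}\Big)^{12}(cz+1)^{12}\Delta(z_{k}),\qquad j(k\gamma z)=j(z_{k}).
\]
The factors $(cz+1)^{12}$ cancel in $\Delta_{x}$. This gives the divisor, and it gives the stated leading coefficient with respect to $q_{c}$, up to a complex root of unity.

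The pole orders of $j(z)$ and $j(Nz)$ at this cusp are $a(c,1)=(N/c)/(c,N/c)$ and $a(c,N)=c/(c,N/c)$, which are coprime. Hence some $t_{c}=j(z)^{\alpha}j(Nz)^{\beta}$ with $\alpha,\beta\in\Z$ is a uniformiser, and its expansion begins with a root of unity times $q_{c}$. The leading coefficient of $\Delta_{x}$ with respect to $t_{c}$ lies in $K_{c}$ and is the stated rational number times a root of unity, which must then lie in $K_{c}$.
\end{proof}

Taking $x=e_{k}-e_{1}$, we see that all the divisors $Ae_{k}$ have the same positive degree. So $Ax$ has degree zero if and only if $\wt(x)=0$.

\subsection{The divisors \texorpdfstring{$B(d)$}{B(d)}}
Factoring $k$ and $c$ into prime powers identifies $S(N)$ with $\bigotimes_{i}S(p_{i}^{r_{i}})$, and likewise for $\bigoplus_{c}\Z P_{c}$. The weight and the map $A$ are then the tensor products of their analogues at the levels $p_{i}^{r_{i}}$. At level $p^{r}$ we have
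\begin{equation}\label{eq:local}
a(p^{i},p^{j})=p^{\max(i,r-i)-|i-j|}\qquad(0\leq i,j\leq r).
\end{equation}

\begin{definition}\label{def:B}
In $S(p^{r})$ put
\[
u_{p}(0)\coloneqq e_{p}+e_{1},\qquad u_{p}(1)\coloneqq e_{p}-e_{1},\qquad u_{p}(f)\coloneqq e_{p^{f}}-e_{p^{f-2}}\quad(2\leq f\leq r).
\]
For $d=\prod p_{i}^{f_{i}}$ dividing $N$, and with $g(d)$ as in \eqref{eq:g}, put
\[
u(d)\coloneqq\bigotimes_{i=1}^{s}u_{p_{i}}(f_{i}),\qquad B(d)\coloneqq\frac{Au(d)}{g(d)}.
\]
\end{definition}

\begin{proposition}\label{prop:basis}
The divisors $B(d)$ have integer coefficients. The $u(d)$ form a basis of $S(N)\otimes R$, and the $B(d)$ form a basis of $\bigoplus_{c}RP_{c}$. The $B(d)$ with $d>1$ form a basis of the degree-zero part of $\bigoplus_{c}RP_{c}$.
\end{proposition}

\begin{proof}
The last assertion follows from the others, because $\wt(u(d))=0$ exactly when $d>1$. The others are preserved by tensor products, so let $N=p^{r}$.

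The entries \eqref{eq:local} are non-negative powers of $p$, and neighbours in a row have ratio $p^{\pm1}$. So the sum of two neighbours is divisible by $p+1$ and their difference by $p-1$, while the difference of entries two steps apart is divisible by $p^{2}-1$. Thus each $B(p^{f})$ is integral.

The matrix of the $u_{p}(f)$ has determinant $\pm2\in R^{\times}$. In the matrix $(p^{-|i-j|})$, subtract $p^{-1}$ times row $i-1$ from row $i$, for $i=r,\dots,1$. The result is triangular with diagonal $1,1-p^{-2},\dots,1-p^{-2}$. Hence
\[
\det A=p^{\nu}(p^{2}-1)^{r},\qquad \nu=\sum_{i=0}^{r}\max(i,r-i)-2r.
\]
As $\prod_{f=0}^{r}g_{p}(f)=(p^{2}-1)^{r}$, the matrix of the $B(p^{f})$ has determinant $\pm2p^{\nu}$. This is a unit of $R$, since $\nu=0$ if $r=1$ and $p\neq l$ if $r\geq2$.
\end{proof}

In particular $A$ is invertible over $\Q$, and we put $\mathbf{r}(D)\coloneqq24A^{-1}D$. The next lemma is a standard form of Ligozat's criterion.

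\begin{lemma}\label{lem:principal}
Let $D$ be a rational cuspidal divisor of degree zero. If $\mathbf{r}(D)\in S(N)$, then $2D$ is principal. If $D$ is principal, then $\mathbf{r}(D)\in S(N)$.
\end{lemma}

\begin{proof}
By \cite[Proposition~3.2.1]{Ligozat}, a product $\prod_{k\mid N}\eta(kz)^{y_{k}}$ with $y\in S(N)$ is a function on $X_{0}(N)$ provided that $\wt(y)=0$, that $24$ divides $\sum ky_{k}$ and $\sum(N/k)y_{k}$, and that $\prod k^{y_{k}}$ is a rational square. The vector $x=\mathbf{r}(D)$ has weight zero, and $\sum kx_{k}$ and $\sum(N/k)x_{k}$ are the coefficients of $P_{N}$ and $P_{1}$ in $24D$. So if $x$ is integral, $y=2x$ gives a function with divisor $2D$.

Conversely, let $D=\Div(h)$, where the $q$-expansion of $h$ has leading term $q^{a}$. Choose $n\geq1$ with $nx/24$ integral. Then $h^{n}=\Delta_{nx/24}\in\Z(\!(q)\!)$, and so
\[
h=q^{a}\prod_{k\mid N}\prod_{\nu\geq1}(1-q^{k\nu})^{x_{k}}\in\Q(\!(q)\!).
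\]
For large $M$ the product $h\Delta^{M}$ is a cusp form, so $h$ has bounded denominators \cite[Theorem~3.52]{Shimura}. Gauss's lemma now gives $h\in\Z(\!(q)\!)$. Suppose $x_{k'}\in\Z$ for all $k'<k$. Dividing $h$ by $q^{a}$ and by the factors with $k'<k$ leaves a series $1-x_{k}q^{k}+\cdots$ in $\Z[\![q]\!]$. By induction every $x_{k}$ is an integer.
\end{proof}

\begin{corollary}\label{cor:CN}
Let $y_{d}\in R$ for $1<d\mid N$. The class of $D=\sum y_{d}B(d)$ vanishes in $C(N)\otimes R$ if and only if $24y_{d}/g(d)\in R$ for all $d$. Consequently
\[
C(N)[l^{\infty}]=\bigoplus_{1<d\mid N}\langle[B(d)]\rangle[l^{\infty}],
\]
and the order of the summand indexed by $d$ is the $l$-part of $\num(g(d)/24)$.
\end{corollary}

\begin{proof}
The class vanishes if and only if $nD$ is integral and principal for some $n$ prime to $l$. As $l$ is odd, Lemma~\ref{lem:principal} shows this to be equivalent to $\mathbf{r}(D)\in S(N)\otimes R$. Since
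\begin{equation}\label{eq:r}
\mathbf{r}(D)=\sum_{d>1}\frac{24y_{d}}{g(d)}\,u(d),
\end{equation}
all the assertions follow from Proposition~\ref{prop:basis}.
\end{proof}

\section{The generalised Jacobian \texorpdfstring{$\Jm$}{J0(N)m}}\label{sec:gen}

We now recall the connecting map of \cite[Sections~1.2 and~2]{YY} and reduce Theorem~\ref{thm:B} to finding its kernel. The group $\Jm(\Q)$ classifies line bundles of degree zero on $X_{0}(N)$ together with a trivialisation along $\mathbf{m}$. Up to isomorphism, the trivialisations of the trivial bundle form the group $(\bigoplus_{c}K_{c}^{\times})/\Q^{\times}$. As $K_{N}=\Q$, we may identify this group with $\bigoplus_{c\neq N}K_{c}^{\times}$ through $(\beta_{c})\mapsto(\beta_{c}/\beta_{N})$. We get an exact sequence
\[
0\to\bigoplus_{c\neq N}K_{c}^{\times}\to\Jm(\Q)\to J_{0}(N)(\Q)\to0,
\]
whose $\mathrm{Tor}$ sequence with $\Q/\Z$ begins
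\begin{equation}\label{eq:exact}
0\to\bigoplus_{c\neq N}\mu(K_{c})\to\Jm(\Q)_{\tor}\to J_{0}(N)(\Q)_{\tor}\xrightarrow{\ \bs\delta\ }\bigoplus_{c\neq N}K_{c}^{\times}\otimes\Q/\Z.
\end{equation}
Explicitly, if $\tilde{Q}\in\Jm(\Q)$ lifts a point $Q$ killed by $n$, then $\bs\delta(Q)=(n\tilde{Q})\otimes\frac1n$.

\begin{lemma}[{cf.\ \cite[Lemma~2.3.1]{YY}}]\label{lem:delta}
Let $D=\sum a_{c}P_{c}$ be a rational cuspidal divisor, and suppose that $nD=\Div(h)$ with $n\geq1$ and $h\in\Q(X_{0}(N))$. If $\beta_{c}$ is the leading coefficient of $h$ at $P_{c}$, then $\bs\delta([D])=(\beta_{c}/\beta_{N})_{c\neq N}\otimes\frac1n$.
\end{lemma}

\begin{proof}
Lift $[D]$ to the bundle $\mathcal{O}(D)$, trivialised at $P_{c}$ by $t_{c}^{-a_{c}}$. Multiplication by $h$ identifies $\mathcal{O}(nD)$ with $\mathcal{O}$ and sends the trivialisation $t_{c}^{-na_{c}}$ to $\beta_{c}$.
\end{proof}

Tensoring the restriction of $\bs\delta$ to $C(N)$ with $R$ gives a map
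\[
\bs\delta_{l}\colon C(N)\otimes R\to\bigoplus_{c\neq N}K_{c}^{\times}\otimes\Q/R .
\]

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The odd prime $l$ divides no $(c,N/c)$, because $l^{2}\nmid N$. So the groups $\mu(K_{c})$ have no $l$-torsion. By \eqref{eq:exact} and Theorem~\ref{thm:yoo}, the group $\Jm(\Q)_{\tor}[l^{\infty}]$ maps isomorphically onto $\ker(\bs\delta_{l})$. Theorem~\ref{thm:kernel} below shows that this kernel is the asserted direct sum, and Corollary~\ref{cor:CN} gives the orders.
\end{proof}

\section{The image of \texorpdfstring{$\bs\delta$}{delta}}\label{sec:image}

In this section we express $\bs\delta_{l}([D])$ through linear forms in $\mathbf{r}(D)$. We first check that the rational primes stay independent in the target. This is a classical property of radicals in abelian fields, and it takes the place of \cite[Proposition~6.1.1]{YY} and \cite[Lemma~5.5]{CI}.

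\begin{lemma}\label{lem:inject}
Let $K\subset\C$ be a cyclotomic field and let $y_{p}\in\Q$ for $p\mid N$. Then $\sum_{p}p\otimes y_{p}$ vanishes in $K^{\times}\otimes\Q/R$ if and only if every $y_{p}$ lies in $R$.
\end{lemma}

\begin{proof}
For $K=\Q$ this is unique factorisation. Since $\Q/R=(\Q/\Z)\otimes R$ and $2\in R^{\times}$, it remains to show that the kernel of $\Q^{\times}\otimes\Q/\Z\to K^{\times}\otimes\Q/\Z$ is killed by $2$. An element of the kernel has the form $a\otimes\frac1n$ with $a=\zeta b^{n}$ for some $\zeta\in\mu(K)$ and $b\in K^{\times}$. Then $a^{2}=(b\bar b)^{n}$. As $K/\Q$ is abelian, every conjugate of $b\bar b$ is a positive real number, and hence is the positive $n$-th root of $a^{2}$. So $b\bar b\in\Q$, and $a^{2}\otimes\frac1n=0$ in $\Q^{\times}\otimes\Q/\Z$.
\end{proof}

For $p\mid N$ and $j\geq0$, define a linear form on $S(N)\otimes\Q$ by
\[
\lambda_{p,j}(e_{k})\coloneqq\max(\val_{p}(k)-j,\,0).
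\]

\begin{proposition}\label{prop:image}
Let $D\in\bigoplus_{c}RP_{c}$ have degree zero and put $x=\mathbf{r}(D)$. Then
\[
\bs\delta_{l}([D])=\Big(-\sum_{p\mid N}p\otimes\tfrac12\lambda_{p,\val_{p}(c)}(x)\Big)_{c\neq N}.
\]
In particular, $\bs\delta_{l}([D])=0$ if and only if $\lambda_{p,j}(x)\in R$ for all $p\mid N$ and $0\leq j<\val_{p}(N)$.
\end{proposition}

\begin{proof}
Both sides are $R$-linear, so we may take $D$ integral. Choose $n\geq1$ with $nx/24$ integral. By Lemma~\ref{lem:expand}, the function $\Delta_{nx/24}$ has divisor $nD$. Up to a root of unity, its leading coefficient at $P_{c}$ is
\[
\prod_{k\mid N}\Big(\frac{(c,k)}{k}\Big)^{nx_{k}/2}=\prod_{p\mid N}p^{-n\lambda_{p,\val_{p}(c)}(x)/2},
\]
which equals $1$ for $c=N$. Roots of unity vanish after tensoring with $\Q/\Z$, so Lemma~\ref{lem:delta} gives the formula. The criterion follows from Lemma~\ref{lem:inject}, on taking $c=p^{j}$ and noting that $\lambda_{p,\val_{p}(N)}=0$.
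\end{proof}

\section{The kernel of \texorpdfstring{$\bs\delta$}{delta}}\label{sec:kernel}

We now evaluate the forms $\lambda_{p,j}$ on the basis $u(d)$. They detect exactly those summands of Corollary~\ref{cor:CN} that are indexed by prime powers.

\begin{theorem}\label{thm:kernel}
We have $\ker(\bs\delta_{l})=\bigoplus_{d\in D_{N}^{F}}\langle[B(d)]\rangle[l^{\infty}]$.
\end{theorem}

\begin{proof}
Let $D=\sum_{d>1}y_{d}B(d)$ with $y_{d}\in R$, and put $\xi_{d}=24y_{d}/g(d)$. By \eqref{eq:r} we have $\mathbf{r}(D)=\sum_{d>1}\xi_{d}u(d)$. Fix $p=p_{i}$ and $r=r_{i}$. For $d>1$ with tuple $\bs f$,
\[
\lambda_{p,j}(u(d))=\lambda_{p,j}(u_{p}(f_{i}))\prod_{i'\neq i}\wt(u_{p_{i'}}(f_{i'})).
\]
The product of the weights is $2^{s-1}$ if $d$ is a power of $p$, and $0$ otherwise. For $f\geq1$, the number $\lambda_{p,j}(u_{p}(f))$ is $0$ if $f\leq j$ and $1$ if $f=j+1$. Hence the vector $(\lambda_{p,j}(\mathbf{r}(D)))_{0\leq j<r}$ is the image of $(\xi_{p^{f}})_{1\leq f\leq r}$ under a triangular integer matrix with diagonal entries $2^{s-1}$. This matrix is invertible over $R$.

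By Proposition~\ref{prop:image}, it follows that $\bs\delta_{l}([D])=0$ if and only if $\xi_{d}\in R$ for every prime power $d>1$ dividing $N$. By Corollary~\ref{cor:CN}, this says that $y_{d}[B(d)]=0$ for all $d\notin D_{N}^{F}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:B}.

\section{\texorpdfstring{$l$}{l}-adic comparison of the orders}\label{sec:orders}

To deduce Theorem~\ref{thm:A}, we show that the numbers $g(d)$ and $\GM(N,d)$ have the same $l$-adic valuations up to a permutation of $D_{N}^{F}$. The permutation is a product of toggles, in the sense of Cameron--Fon-Der-Flaass \cite{CF} and Striker \cite{Striker}.

\begin{definition}
Let $\tau_{i}$ be the involution of $F$ that replaces $f_{i}$ by $1-f_{i}$ if $f_{i}\leq1$ and the new tuple lies in $F$, and does nothing otherwise. Given $\bs f\in F$, apply $\tau_{s},\tau_{s-1},\dots,\tau_{1}$ successively. We call the index $i$ \emph{blocked} for $\bs f$ if $f_{i}=1$ and $\tau_{i}$ does nothing when its turn comes.
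\end{definition}

\begin{lemma}\label{lem:blocked}
For $\bs f\in F$ we have $\mathcal{M}(\bs f)=\prod_{i\text{ blocked}}(p_{i}-1)$.
\end{lemma}

\begin{proof}
An index $i$ with $f_{i}=1$ is blocked precisely when, at its turn, the tuple has exactly one other non-zero entry. If no index greater than $i$ is blocked, all zeros and ones to the right of $i$ have been exchanged by then. In that situation,
\begin{equation}\label{eq:blocked}
i\text{ is blocked}\iff \bs f\text{ differs from }(0^{*},1_{i},1^{*})\text{ in a single position }j,\text{ and }j\neq i.
\end{equation}
So a tuple in one of the cases (a)--(d) of Definition~\ref{def:GM} has a blocked index. This proves the lemma when no index is blocked. Otherwise let $i$ be the largest blocked index, and let $j$ be as in \eqref{eq:blocked}.
\begin{itemize}
\item If $f_{j}\geq2$, we are in case (a). No entry $1$ precedes position $i$, so only $i$ is blocked.
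\item If $f_{j}=0$, then $j>i$, and again only $i$ is blocked. Were $j=i+1$, we would have $i+2\leq s$ because $\bs f\in F$, and $i+2$ would be blocked by \eqref{eq:blocked}. So we are in case (b).
\item If $f_{j}=1$ and $j<i-1$, we are in case (c). At the turn of $j$, the entries in positions $i-1$ and $i$ are non-zero, so only $i$ is blocked.
\item If $f_{j}=1$ and $j=i-1$, we are in case (d). Since $\tau_{i}$ did nothing, the blocked indices are $i$ and $i-1$.\qedhere
\end{itemize}
\end{proof}

We can therefore write
\begin{equation}\label{eq:H}
\GM(N,d)=\prod_{i=1}^{s}H_{i},\qquad H_{i}\coloneqq\begin{cases}p_{i}-1&\text{if }i\text{ is blocked},\\ \mathcal{G}_{p_{i}}(r_{i},f_{i})&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{prop:perm}
There is a permutation $\sigma$ of $D_{N}^{F}$ such that $\val_{l}(g(\sigma d))=\val_{l}(\GM(N,d))$ for all $d\in D_{N}^{F}$.
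\end{proposition}

\begin{proof}
By Notation~\ref{not:order} there is a $t$ such that $l\mid p_{i}-1$ exactly for $i>t$. Thus $p_{i}-1\in R^{\times}$ for $i\leq t$, and $p_{i}+1\in R^{\times}$ for $i>t$. Also $p_{i}^{r_{i}-1}\in R^{\times}$ for all $i$. Put $\sigma=\tau_{t+1}\circ\dots\circ\tau_{s}$ and $\bs f'=\sigma\bs f$. The table lists all the possibilities, with $H_{i}$ given up to a divisor of $p_{i}^{r_{i}-1}$.
\[
\begin{array}{l|c|c|c}
 & f'_{i} & g_{p_{i}}(f'_{i}) & H_{i}\\ \hline
f_{i}\geq2 & f_{i} & p_{i}^{2}-1 & p_{i}^{2}-1\\
i\leq t,\ f_{i}=0 & 0 & p_{i}+1 & p_{i}^{2}-1\\
i\leq t,\ f_{i}=1 & 1 & p_{i}-1 & 1\text{ or }p_{i}-1\\
i>t,\ f_{i}=0 & 1 & p_{i}-1 & p_{i}^{2}-1\\
i>t,\ f_{i}=1,\text{ blocked} & 1 & p_{i}-1 & p_{i}-1\\
i>t,\ f_{i}=1,\text{ not blocked} & 0 & p_{i}+1 & 1
\end{array}
\]
In each row the last two entries agree up to a unit of $R$. Now multiply over $i$.
\end{proof}

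Theorem~\ref{thm:A} prescribes the exact order of $[E(d)]$, and not only its $l$-part. The last lemma takes care of this. The vectors $v$ and $v-v'$ in its proof are among those of \cite[Definition~6.15]{YooCusp}.

\begin{lemma}\label{lem:exact}
For every $d\in D_{N}^{F}$, the group $C(N)$ contains an element of order $\varepsilon(N,d)$.
\end{lemma}

\begin{proof}
At level $p^{r}=p_{i}^{r_{i}}$ put $v=pe_{1}-e_{p}$ and $v'=pe_{p^{r}}-e_{p^{r-1}}$. By \eqref{eq:local}, $Av=p^{r-1}(p^{2}-1)P_{1}$ and $Av'=p^{r-1}(p^{2}-1)P_{p^{r}}$. Let $w_{i}$ be $v$ if $f_{i}=0$, be $u_{p}(f_{i})$ if $f_{i}\in\{1,2\}$, and be $v-v'$ if $f_{i}\geq3$. In each case $w_{i}$ has a coordinate $\pm1$ and $H_{i}$ divides $Aw_{i}$. Moreover $\wt(w_{i})=0$ if $f_{i}\geq1$.

Put $w=\bigotimes_{i}w_{i}$. By \eqref{eq:H}, the divisor $Y=Aw/\GM(N,d)$ is integral, and it has degree zero. If $nY$ is principal, then $24nw/\GM(N,d)$ is integral by Lemma~\ref{lem:principal}. As $w$ has a coordinate $\pm1$, this forces $\varepsilon(N,d)\mid n$. So a suitable multiple of $[Y]$ has order $\varepsilon(N,d)$.
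\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $d\in D_{N}^{F}$, take a multiple of $B(\sigma d)$ whose class generates $\langle[B(\sigma d)]\rangle[l^{\infty}]$. By Corollary~\ref{cor:CN} and Proposition~\ref{prop:perm}, the order of this class is the $l$-part of $\varepsilon(N,d)$. By Lemma~\ref{lem:exact}, there is a rational cuspidal divisor of degree zero whose class has order the prime-to-$l$ part of $\varepsilon(N,d)$. Let $E(d)$ be the sum of these two divisors. Then $[E(d)]$ has order $\varepsilon(N,d)$, and $\langle[E(d)]\rangle[l^{\infty}]=\langle[B(\sigma d)]\rangle[l^{\infty}]$. Since $\sigma$ permutes $D_{N}^{F}$, Theorem~\ref{thm:B} gives the result.
\end{proof}

\end{document}
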